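# Fractional Kink–Antikink Pairs: The Saddle-Center Cascade and the Bifurcation from Infinity in the $\phi^4$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary kink–antikink pairs of the $\phi^4$ model with a Riesz derivative of order $\alpha$, whose bifurcation diagram has so far been known only numerically. We prove that near $\alpha=4$ all widely separated pairs lie on one curve, which winds around the biharmonic value. It has infinitely many nondegenerate saddle-center bifurcations, at orders $\alpha_n$ with $\alpha_n-4\sim(-1)^{n+1}C_*n^4e^{-\pi n}$. We determine the stability of these pairs and their number at a given order. Near $\alpha=2$ we prove that a single unstable pair bifurcates from infinity, with $\alpha-2\sim8d^2e^{-\sqrt2d}$ at separation $d$. Finally, we prove that a nontrivial even localized steady state exists for every $\alpha\in(2,4]$.

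## I. Introduction

The order of dispersion has become an adjustable parameter of wave models, notably in optics [1]. Fractional derivatives allow one to vary it continuously, and so to connect models with very different coherent structures. The $\phi^4$ theory is a basic example. With harmonic dispersion, a kink and an antikink attract and have no stationary bound state. With biharmonic dispersion, their tails oscillate and there are infinitely many bound states [2, 3].

Decker, Demirkaya, Alexander, Tsolias and Kevrekidis [4] connected these limits by numerical continuation in the Riesz order $\alpha$. They located three saddle-center bifurcations, at $\alpha\approx3.5677$, $3.9684$ and $3.99964$, and inferred a cascade accumulating exponentially at $4$. They also found one branch that persists down to $\alpha=2$, where its separation diverges. They posed the estimation of the critical orders and the derivation of the interaction law as open problems. A similar diagram was later computed for bright solitons [5].

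On the rigorous side, Stefanov and Kevrekidis [6] constructed single kinks for each $\alpha\in(2,4)$ and found their algebraic tails. We know of no earlier existence proof for pairs at a non-integer order in this range.

Here we prove that the cascade is infinite, find its sharp asymptotic law, and extend it to $\alpha>4$. We also establish the bifurcation from infinity, with its constant, and the existence of localized states throughout $(2,4]$.

The main step is a force law that is uniform as $\alpha\to2$ or $4$, where the algebraic tail disappears. We obtain it by Lyapunov–Schmidt reduction, a standard tool for multi-pulses (see, e.g., [7]). The resulting curve resembles the collapsed snaking of reversible ODEs [8]. In the present problem the two vacua always have equal energy, and the detuning comes from the nonlocal force. This produces the factor $n^4$.

Section II gives the setup and the results. Section III treats single kinks and Section IV their interaction. Section V derives the bifurcation diagram near the two limits, and Section VI treats the orders in between. Section VII concludes. Kernel estimates are in the Appendix.

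## II. Problem Setup

### A. PDE model

Let $\Lambda^\alpha$ have Fourier symbol $|k|^\alpha$, so that the Riesz derivative is $-\Lambda^\alpha$. The model is
$$u_{tt}+S(u)=0,\qquad S(u)=\Lambda^\alpha u+u^3-u .$$
A *steady state* is a solution of $S(u)=0$ with $u',\,1-u^2\in L^2(\mathbb R)$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $\langle x\rangle=1+|x|$. The static energy and the norm of $X=H^{\alpha/2}$ are
$$E(u)=\tfrac12\|\Lambda^{\alpha/2}u\|^2+\tfrac14\|1-u^2\|^2,\qquad \|h\|_X^2=\|\Lambda^{\alpha/2}h\|^2+2\|h\|^2 .$$
Let $G=G_\alpha$ be the kernel of $(\Lambda^\alpha+2)^{-1}$. To a profile $u$ we associate
$$w=1-u^2,\qquad v=u',\qquad g=3wv,\qquad L_u=\Lambda^\alpha+2-3w .$$
A steady state satisfies $v=G*g$, and hence $v\in H^s$ for all $s$.

Suppose that $\ker L_u$ is spanned by $u'$.

- We call $u$ a *center* if $L_u\ge0$. It is then a strict local minimizer of $E$ modulo translations, hence orbitally stable by energy conservation.
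- We call $u$ a *saddle* if $L_u$ has exactly one negative eigenvalue. The linearized wave equation then has exactly one growing mode.

### B. Main results

Let $\alpha_0\in\{2,4\}$ and $\varepsilon=\alpha-\alpha_0$. Put
$$\lambda=\sqrt2\ \ (\alpha_0=2),\qquad \lambda=2^{-1/4}(1+i)\ \ (\alpha_0=4),\qquad \omega=\operatorname{Re}\lambda .$$
Section III constructs odd kinks $\phi_\alpha$ for small $\varepsilon$, with
$$1-\phi_{\alpha_0}(x)=\operatorname{Re}(Ae^{-\lambda x})+O(e^{-2\omega x})\quad(x\to+\infty),\qquad A\ne0. \tag{1}$$
For $\alpha_0=2$ the kink is $\tanh(x/\sqrt2)$ and $A=2$. The superposition at separation $d$ (which is $2\delta$ in [4]) is
$$U_{d,\alpha}(x)=\phi_\alpha(d/2+x)+\phi_\alpha(d/2-x)-1 .$$

**Theorem 1 (classification).** *For each $\alpha_0\in\{2,4\}$ there are $\varepsilon_0,\rho,d_0>0$ and a smooth curve $d\mapsto(\alpha(d),u_d)$, $d\ge d_0$, of even steady states such that $\alpha(d)\to\alpha_0$ and $\|u_d-U_{d,\alpha(d)}\|_{H^1}\to0$ as $d\to\infty$.*

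*Conversely, let $u$ be a steady state with $|\varepsilon|<\varepsilon_0$ and $\|u-U_{d,\alpha}\|_{H^1}<\rho$ for some $d\ge d_0+1$. Then, up to translation, $(\alpha,u)$ lies on this curve.*

**Theorem 2 (the cascade).** *Let $\alpha_0=4$ and $A^2=|A|^2e^{i\vartheta}$. Then*
$$\alpha(d)-4=-\tfrac13|A|^2d^4e^{-\omega d}\big[\cos(\omega d-\vartheta)+O(d^{-1/4})\big].$$

1. *The critical points of $\alpha(d)$ are nondegenerate and form a sequence $d_n$ with $\omega d_n=n\pi+\vartheta-\pi/4+o(1)$. The critical orders $\alpha_n=\alpha(d_n)$ satisfy*
$$\alpha_n-4=(-1)^{n+1}C_*\,n^4e^{-\pi n}(1+o(1)),\qquad C_*=\tfrac{\sqrt2\,\pi^4}{3}|A|^2e^{\pi/4-\vartheta}.$$
2. *The state $u_d$ is a center where $\alpha'(d)<0$ and a saddle where $\alpha'(d)>0$. Thus each $\alpha_n$ is a saddle-center bifurcation.*
3. *The number $N(\alpha)$ of states on the curve with order $\alpha$ is infinite for $\alpha=4$ and finite otherwise. As $\alpha\to4$ from either side,*
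$$N(\alpha)=\frac1\pi\log\frac1{|\alpha-4|}+\frac4\pi\log\log\frac1{|\alpha-4|}+O(1).$$

In particular, the distances to $4$ of successive critical orders below $4$ have limiting ratio $e^{-2\pi}$.

**Theorem 3 (bifurcation from infinity).** *Let $\alpha_0=2$. Then $\alpha(d)$ is strictly decreasing, every $u_d$ is a saddle, and*
$$\alpha(d)-2=8d^2e^{-\sqrt2d}\big(1+O(d^{-1/4})\big).$$
*So the curve has no state with $\alpha\le2$. For each small $\varepsilon>0$ it has exactly one, with*
$$\sqrt2\,d=\log(4/\varepsilon)+2\log\log(1/\varepsilon)+o(1).$$

**Theorem 4 (all intermediate orders).** *For every $\alpha\in(2,4]$ there is an even steady state that tends to $-1$ at $\pm\infty$ and takes positive values.*

At $\alpha=2$ the first integral $u'^2=(1-u^2)^2/2$ excludes such a state.

## III. Single Kinks and Their Tails

Existence, nonnegativity of $L_\phi$ and the tail at fixed $\alpha\in(2,4)$ are proved in [6]. We also need simplicity of the kernel and estimates uniform up to $\alpha_0$, so we give an independent treatment. The first lemma adapts a known interpolation inequality for second-order phase transition energies [9].

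**Lemma 1.** *Let $2\le\alpha\le4$, $u'\in L^2$ and $E(u)<\infty$. Then $\|u'\|^2\le CE(u)$, $\|u\|_\infty\le C(1+E(u)^{1/2})$, and $u$ tends to $1$ or $-1$ at each end.*

*Proof.* Write $u=u_1+u_2$, where $u_2$ contains the frequencies $|k|>1$. Then $\|u_1''\|+\|u_2\|_{H^1}\le C\|\Lambda^{\alpha/2}u\|$.

On a unit interval $I$, the function $u_1$ is within $C\|u_1''\|_{L^2(I)}$ of an affine function $\ell$ in $C^1$. Since $\ell$ keeps its sign on one half of $I$, we have $|\ell'|\le C\||\ell|-1\|_{L^2(I)}$. Using $||u|-1|\le|w|$ and summing the squares over $I$ gives the first bound. The second follows, and then $w\in H^1$ tends to zero at infinity. ∎

We next count eigenvalues by the Birman–Schwinger method [10]. Put $B=(\Lambda^\alpha+2)^{1/2}$ and $K=3B^{-1}wB^{-1}$, so that $L_u=B(I-K)B$. By Young's inequality,
$$\operatorname{tr}K^2=9\iint w(x)G(x-y)^2w(y)\,dx\,dy\le9\|w\|^2\|G\|^2. \tag{2}$$
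With $t=1/\alpha$, Plancherel's theorem gives $\|G\|^2=2^{t-2}t(1-t)/\sin\pi t$. Define $E_*=E_*(\alpha)$ by
$$\frac1{E_*}=36(1-t)\|G\|^2=\frac{9\cdot2^t\,t(1-t)^2}{\sin\pi t}.$$

**Lemma 2.** *Let $2\le\alpha\le4$ and let $u$ be a nonconstant steady state. Then $|v|\le C\langle x\rangle^{-\alpha-1}$ and*
$$1\le\operatorname{tr}K^2\le9\|w\|^2\|G\|^2=E(u)/E_* .$$
*If $\operatorname{tr}K^2<2$, then $1$ is a simple eigenvalue of $K$, and the rest of the spectrum lies in $[-\mu,\mu]$, where $\mu=(\operatorname{tr}K^2-1)^{1/2}<1$.*

*Proof.* The decay follows from $v=G*(3wv)$ and Lemma B of the Appendix. Pairing $S(u)=0$ with $xv\in L^2$ gives $\frac{\alpha-1}2\|\Lambda^{\alpha/2}u\|^2=\frac14\|w\|^2$, that is, $\|w\|^2=4(1-t)E(u)$. Finally $K(Bv)=Bv$, and $\operatorname{tr}K^2$ is the sum of the squared eigenvalues. ∎

**Lemma 3.** *Let $2\le\alpha\le4$. There is an odd function with $E<2E_*$. There is also an unbounded continuous path of even functions in $-1+X$, starting at $-1$, on which $E\le3.8E_*$.*

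*Proof.* Take $a=4^{-t}$, so that $a^\alpha=1/4$. For $t\in[\frac14,\frac12]$ we have $8^t(1-t)\le\sqrt2$, since the left side is increasing. With $y=\frac12-t\in[0,\frac14]$,
$$\frac{t(1-t)}{\sin\pi t}\le\frac{1-4y^2}{4(1-5y^2)}\le\frac3{11}.$$
Hence $1/(aE_*)\le27\sqrt2/11<3.48$. We also use the interpolation inequality $\|\Lambda^{\alpha/2}u\|^2\le\|u'\|^{4-\alpha}\|u''\|^{\alpha-2}$.

The function equal to $\sin ax$ on $|ax|\le\pi/2$, and to $\operatorname{sgn}x$ elsewhere, has $E\le5\pi/(32a)<2E_*$.

Now let $\theta=1+\cos ax$ on $|ax|\le\pi$, and $\theta=0$ elsewhere. For $0\le\tau\le1$,
$$E(-1+\tau\theta)\le\frac\pi{16a}\big(50\tau^2-80\tau^3+35\tau^4\big)\le\frac{\pi}{16a}\cdot\frac{1875}{343}<3.8E_*,$$
the maximum being at $\tau=5/7$. Continue from $\tau=1$ by inserting at the origin a plateau $u=1$ of growing length. This leaves $\|u'\|$, $\|u''\|$ and $\|w\|$ unchanged, so the bound persists. ∎

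From now on a subscript $0$ refers to the order $\alpha_0$.

**Proposition 4.** *For $|\varepsilon|\le\varepsilon_0$ there are odd kinks $\phi_\alpha$ such that $\phi_\alpha-\phi_0$ is smooth in $\alpha$ with values in every $H^s$, and $\sup_\alpha\operatorname{tr}K^2<2$. Formula (1) holds with $A=\frac14\int e^{\lambda y}g_0(y)\,dy\neq0$. Moreover,*
$$|v_\alpha-v_0|\le C|\varepsilon|\langle x\rangle^{-\alpha-1},\qquad |g_\alpha-g_0|\le C|\varepsilon|\langle x\rangle^{-2\alpha-1}. \tag{3}$$

*Proof.* At $\alpha_0$, minimize $E$ over all odd functions of finite energy. A minimizer $\phi_0$ exists by Lemma 1 and weak lower semicontinuity. It is a steady state, and after a change of sign $\phi_0(\pm\infty)=\pm1$. Lemmas 2 and 3 show that $\ker L_{\phi_0}$ is spanned by the even function $v_0$.

The equation at $\alpha_0$ is an ODE. On the stable manifold of $u=1$ it reduces to $z'=-\lambda z+O(|z|^2)$, where $z$ is real for $\alpha_0=2$ and complex for $\alpha_0=4$. The distance of the orbit from the equilibrium is therefore bounded above and below by multiples of $e^{-\omega x}$. In particular $g_0=O(e^{-2\omega|x|})$.

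Since $G_0(x)=\frac14\operatorname{Re}(\lambda e^{-\lambda|x|})$, the identity $v_0=G_0*g_0$ gives $v_0=\operatorname{Re}(\lambda Ae^{-\lambda x})+O(e^{-2\omega x})$, and hence (1). If $A$ were zero, then $1-\phi_0$ and, by the ODE, its derivatives would be $O(e^{-2\omega x})$. This contradicts the lower bound.

For $\alpha$ near $\alpha_0$, solve $G_\alpha*S(\phi_0+h)=0$ for odd $h\in H^1$. The operator $G_\alpha*:H^s\to H^{s+1}$ is smooth in $\alpha$. The linearization at $\alpha_0$ is an injective compact perturbation of the identity. The implicit function theorem and a bootstrap give the smooth family. The right side of (2) is continuous in $\alpha$, so it stays below $2$.

The difference $z=v_\alpha-v_0$ is $O(\varepsilon)$ in $L^\infty$ and satisfies
$$z=G_\alpha*(3w_\alpha z)+G_\alpha*\big(3(w_\alpha-w_0)v_0\big)+(G_\alpha-G_0)*g_0 .$$
By Lemma A, the last two terms are $O(|\varepsilon|\langle x\rangle^{-\alpha-1})$. Lemma B gives the first bound in (3). The second follows from $g_\alpha-g_0=3w_\alpha z+3(w_\alpha-w_0)v_0$ and $w_\alpha=O(\langle x\rangle^{-\alpha})$. ∎

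## IV. Kink–Antikink Interactions

### A. Superpositions

In this subsection $\phi$ is any nonconstant steady state with $\operatorname{tr}K^2<2$, $\phi(-\infty)=-1$ and $\phi(+\infty)=\sigma\in\{\pm1\}$. The case $\sigma=-1$ is needed only in Section VI. All estimates are uniform along the family $\phi_\alpha$.

For $f=w,v,g$ write $f_1(x)=f(d/2+x)$ and $f_2(x)=f(d/2-x)$. Put
$$r=\sigma-\phi(d/2+x),\qquad s=\sigma-\phi(d/2-x),\qquad U=U_d=\sigma-r-s .$$
Direct expansion gives
$$\begin{gathered}1-U^2=w_1+w_2-2rs,\qquad L_Uv_1=-3s(2U+s)v_1,\\ R:=S(U)=3rs(2\sigma-r-s)=3w_1s-3rs^2 .\end{gathered}\tag{4}$$

Suppose that $|\sigma-\phi(x)|+|v(x)|\le CT(x)$ for $x\ge0$, where
$$T(x)T(d-x)\le CT(d)\quad(0\le x\le d),\qquad \int_d^\infty T^2\le Cd\,T(d)^2 .$$
Splitting the line at $\pm d/2$ gives $\|rs\|^2+\|sv_1\|^2\le Cd\,T(d)^2$. By (4),
$$\|R\|^2+\|L_Uv_1\|^2\le Cd\,T(d)^2,\qquad \langle R,v_1\rangle=P(d)+O\big(d\,T(d)^2\big), \tag{5}$$
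where
$$P(d)=\int g(y)\big(\sigma-\phi(d-y)\big)\,dy,\qquad P'=-G*g*g . \tag{6}$$

Let $Y=\{h\in X:\langle h,g_1\rangle=\langle h,g_2\rangle=0\}$. Note that $\langle g_i,v_j\rangle=\|v\|_X^2\delta_{ij}+o(1)$ as $d\to\infty$.

**Lemma 5.** *For large $d$ the following hold.*

*(a) $\langle L_Uh,h\rangle\ge c\|h\|_X^2$ on $Y$, with $c>0$ independent of $d$.*

*(b) If $u$ is within a small distance $\rho$ of $U_d$, in $X$ or in $H^1$, then a translate of $u$ equals $U_{d'}+h$ with $h\in Y$ (at separation $d'$). Both $|d-d'|$ and the norm of $h$ are at most $C\rho$.*

*Proof.* (a) Let $K_j=3B^{-1}w_jB^{-1}$. Let $\Pi_j$ be the orthogonal projection onto $Bv_j$, and put $K_j'=K_j-\Pi_j$. By Lemma 2, $\|K_j'\|\le\mu<1$.

The kernel $w_1(x)G(x-y)w_2(y)$ tends to zero in Hilbert–Schmidt norm. Hence $K_1K_2\to0$, and so does $K_1'K_2'=(I-\Pi_1)K_1K_2(I-\Pi_2)$. For fixed $N$, self-adjointness then gives
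$$\|K_1'+K_2'\|^N=\|(K_1'+K_2')^N\|\le2\mu^N+o(1).$$
Choose $N$ with $2\mu^N<1$. If $h\in Y$, then $\Pi_jBh=0$, because $B^2v_j=g_j$. The claim now follows from the first identity in (4) and $\|rs\|_\infty\to0$.

(b) Regard $\langle u-U,g_j\rangle=0$, $j=1,2$, as equations for the positions of the two copies of $\phi$. Up to signs, the Jacobian is $\|v\|_X^2I+o(1)+O(\rho)$, and the second derivatives are bounded. The inverse function theorem applies. ∎

### B. The force law

We now take $\phi=\phi_\alpha$. By Proposition 4 we may use $T(x)=e^{-\omega x}+|\varepsilon|\langle x\rangle^{-\alpha}$. Define
$$\kappa(\alpha)=\frac4\pi\Gamma(\alpha)\sin\frac{\pi\alpha}2,\qquad\text{so that}\quad\kappa'(2)=-2,\quad\kappa'(4)=12 .$$

**Proposition 6.** *For large $d$ and $|\varepsilon|\le\varepsilon_0$ there is a unique pair $(h,a)\in H^1\times\mathbb R^2$, in a fixed small ball, with*
$$S(U+h)=a_1g_1+a_2g_2,\qquad h\in Y. \tag{7}$$
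*The function $h$ is even and tends to zero as $d\to\infty$, and $a_1=a_2$. The force $F(d,\alpha)=\langle S(U+h),v_1\rangle$ is a positive multiple of $a_1$. It is smooth, each of its derivatives in $(d,\alpha)$ is bounded, and*
$$F(d,\alpha)=4\operatorname{Re}(A^2e^{-\lambda d})+\kappa(\alpha)d^{-\alpha}+O\big(e^{-3\omega d/2}+|\varepsilon|d^{-\alpha-1/2}\big) \tag{8}$$
*uniformly in $d$ and $\alpha$.*

Positive $F$ means attraction. At $\alpha=2$, formula (8) gives the classical force $16e^{-\sqrt2d}$.

*Proof.* Applying $G*$ turns (7) into
$$h-G*\big(3(1-U^2)h-3Uh^2-h^3-R\big)-a_1v_1-a_2v_2=0,\qquad\langle h,g_j\rangle=0 .$$
This is a smooth equation on the fixed space $H^1\times\mathbb R^2$. Its derivatives in $(h,a,d,\alpha)$ are bounded on bounded sets of $(h,a)$.

The linearization at $(h,a)=0$ has a uniformly bounded inverse. To see this, take right-hand sides $y\in H^1$ and $b\in\mathbb R^2$. Then $\tilde h=h-y$ must solve
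$$L_U\tilde h=3(1-U^2)y+\textstyle\sum_j a_jg_j,\qquad\langle\tilde h,g_j\rangle=b_j-\langle y,g_j\rangle .$$
Subtracting a combination of $v_1,v_2$ makes the constraints homogeneous. Lemma 5(a) and the Lax–Milgram theorem then determine $\tilde h$ and bound it in $X$. Pairing with $v_j$ bounds $a$, and the equation bounds $\tilde h$ in $H^1$.

The implicit function theorem now gives existence, uniqueness, bounded derivatives and $\|h\|_{H^1}\le C\|R\|$. Uniqueness implies the reflection symmetry. By (5),
$$F=\langle R,v_1\rangle+\langle h,L_Uv_1\rangle+O(\|h\|_{H^1}^2)=P_\alpha(d)+O\big(d\,T(d)^2\big).$$
The last error is of the size allowed in (8).

It remains to expand $P_\alpha$. Formula (1) holds on the whole line with error $O(e^{-3\omega x/2})$. Inserting it in (6) gives
$$P_0(d)=4\operatorname{Re}(A^2e^{-\lambda d})+O(e^{-3\omega d/2}).$$
Next,
$$P_0'-P_\alpha'=(G_\alpha-G_0)*g_\alpha*g_\alpha+G_0*(g_\alpha-g_0)*(g_\alpha+g_0).$$
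We have $\int g_\alpha=2\int v_\alpha=4$. By Lemma A and (3), the right side equals $16c_\alpha d^{-\alpha-1}+O(|\varepsilon|d^{-\alpha-2})$, with $c_\alpha$ as in Lemma A. Integrating from $d$ to $\infty$ and using $16c_\alpha/\alpha=\kappa(\alpha)$ proves (8). ∎

## V. Kink–Antikink Steady States and Their Bifurcations

### A. The curve: proof of Theorem 1

By Lemma 5(b) and Proposition 6, the steady states in question are exactly the translates of the functions $U+h$ with $F(d,\alpha)=0$.

Since $|\kappa(\alpha)|\ge c|\varepsilon|$, formula (8) shows that every zero with $d$ large satisfies
$$|\varepsilon|\le Cd^\alpha e^{-\omega d}\le e^{-\omega d/2}.$$

Let $\Phi(d)=\partial_\alpha F(d,\alpha_0)$. Taylor's formula gives
$$F(d,\alpha)=F(d,\alpha_0)+\varepsilon\Phi(d)+\varepsilon^2\Psi(d,\varepsilon), \tag{9}$$
where $\Psi$ and its derivatives are bounded. Comparing (9) with (8) at $\varepsilon=0$ and at $\varepsilon=e^{-\omega d}$ yields
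$$F(d,\alpha_0)=4\operatorname{Re}(A^2e^{-\lambda d})+O(e^{-3\omega d/2}),\qquad \Phi(d)=\kappa'(\alpha_0)d^{-\alpha_0}+O(d^{-\alpha_0-1/2}). \tag{10}$$

Hence $\partial_\alpha F=\kappa'(\alpha_0)d^{-\alpha_0}(1+o(1))$ throughout $|\varepsilon|\le e^{-\omega d/2}$, and $F$ has opposite signs at the ends of this interval. For each large $d$ there is therefore exactly one zero $\alpha(d)$. It is smooth in $d$, and $\alpha(d)-\alpha_0=O(d^{\alpha_0}e^{-\omega d})$. This proves Theorem 1. ∎

We also need derivatives of the curve. Each error $e(d)$ in (10) has bounded derivatives of all orders. On unit intervals, the Landau–Kolmogorov inequality reads
$$\|e^{(j)}\|_\infty\le C\big(\|e\|_\infty+\|e\|_\infty^{1-j/N}\|e^{(N)}\|_\infty^{j/N}\big).$$
Taking $N$ large shows that the first two derivatives of the two errors are $O(e^{-5\omega d/4})$ and $O(d^{-\alpha_0-1/4})$, respectively.

Substitute $\varepsilon=d^{\alpha_0}e^{-\omega d}y$ in (9). The equation $F=0$ becomes
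$$4\operatorname{Re}\big(A^2e^{-(\lambda-\omega)d}\big)+\kappa'(\alpha_0)\,y+O(d^{-1/4})=0 .$$
For bounded $y$, the error estimate also holds for derivatives in $(d,y)$ up to order two. Implicit differentiation gives, for $j=0,1,2$,
$$\frac{\mathrm d^j}{\mathrm dd^j}\big(\alpha(d)-\alpha_0\big)=-\frac{4d^{\alpha_0}}{\kappa'(\alpha_0)}\Big[\operatorname{Re}\big((-\lambda)^jA^2e^{-\lambda d}\big)+O(d^{-1/4}e^{-\omega d})\Big]. \tag{11}$$

### B. Stability

Let $u=U+h$ be a steady state on the curve. Put $\zeta=\partial_d(U+h)$, with $\alpha$ held fixed. Differentiating (7) where $a=0$ gives
$$L_u\zeta=(\partial_da_1)(g_1+g_2),\qquad\text{while}\qquad L_uu'=0 .$$
Differentiating the constraints gives $\langle g_j,\partial_dh\rangle=-\langle\partial_dg_j,h\rangle=o(1)$. Therefore
$$\langle g_j,\zeta\rangle=\tfrac12\|v\|_X^2+o(1),\qquad\langle g_1,u'\rangle=-\langle g_2,u'\rangle=\|v\|_X^2+o(1).$$

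It follows that $X=\mathbb R\zeta\oplus\mathbb Ru'\oplus Y$, and the three summands are orthogonal for the form of $L_u$. This form is coercive on $Y$, by Lemma 5(a) and the smallness of $h$. It vanishes on $u'$. On $\zeta$ it has the sign of $\partial_da_1$, which is the sign of $\partial_dF=-\alpha'(d)\,\partial_\alpha F$. Thus
$$u_d\text{ is a center if }\kappa'(\alpha_0)\,\alpha'(d)<0,\quad\text{and a saddle if }\kappa'(\alpha_0)\,\alpha'(d)>0. \tag{12}$$

### C. Proofs of Theorems 2 and 3

For $\alpha_0=4$, formula (11) with $j=0$ is the stated expansion of $\alpha(d)$. With $j=1,2$ it gives
$$d^{-4}e^{\omega d}\alpha'(d)=\tfrac{\sqrt2\,\omega}3|A|^2\cos(\omega d-\vartheta-\pi/4)+O(d^{-1/4})$$
in the $C^1$ sense. After enlarging $d_0$, the zeros of $\alpha'$ are therefore simple, and they are the points $d_n$ of the statement. Inserting $d_n$ in the expansion and using $\omega^{-4}=2$ gives the formula for $\alpha_n$. Part 2 is (12).

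For part 3, note that $\alpha(d)$ is monotone between consecutive $d_n$, and that the signs of $\alpha_n-4$ alternate. Apart from a bounded correction, each $n$ with $(\alpha_n-4)/\varepsilon>1$ contributes two solutions of $\alpha(d)=4+\varepsilon$. Hence $N=n_*+O(1)$, where $n_*$ is the large root of $C_*n_*^4e^{-\pi n_*}=|\varepsilon|$. Taking logarithms gives the count.

For $\alpha_0=2$, insert $A=2$ and $\kappa'(2)=-2$ in (11). This gives the stated expansion and $\alpha'(d)<0$. By (12) every state is a saddle. Inverting the expansion gives the formula for $d$. ∎

## VI. $\alpha$ Values Between the Two Limits

We now prove Theorem 4. The case $\alpha=4$ follows from Theorem 2, so fix $\alpha\in(2,4)$. The argument is of mountain-pass type [11], with a concentration-compactness analysis [12]. Compactness can fail only when two structures separate. At these orders they repel, and the repulsion creates an energy barrier.

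We begin with an observation. Let $-1+\psi$ be a nonconstant steady state with $\psi\in X$, and put $m_j=\int\psi^j$. Then
$$\psi=G*q,\qquad q=3\psi^2-\psi^3 .$$
Testing the equation with $\psi$ and using $m_3^2\le m_2m_4$ gives
$$0<\|\Lambda^{\alpha/2}\psi\|^2=3m_3-2m_2-m_4\le3m_3-2m_2-m_3^2/m_2 .$$
Hence $m_2<m_3<2m_2$, and consequently
$$\max\psi>1,\qquad\int q=3m_2-m_3>0. \tag{13}$$

It therefore suffices to find a nonconstant even steady state. Its limits at $\pm\infty$ agree, and a change of sign makes them $-1$. Assume that there is none.

Put $c_0=3.8E_*$. Call a sequence of even functions $u_n\in-1+X$ *critical* if $E(u_n)\le c_0$ and $\|G*S(u_n)\|_X\to0$.

**Step 1: splitting.** *Along a subsequence, a critical sequence satisfies one of the following.*

- *(i) $\|u_n+1\|_X\to0$.*
- *(ii) $\|u_n-U_{d_n}\|_X\to0$ with $d_n\to\infty$, where $U_d$ is built as in Section IV A from a nonconstant steady state $\phi$ with $E(\phi)<2E_*$.*

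By Lemma 1, the $u_n$ are uniformly bounded and equicontinuous. Suppose that $|1-u_n(x_n)^2|$ stays away from zero. Then a subsequence of $u_n(\cdot+x_n)$ converges locally uniformly to a steady state. The limit is nonconstant, so by Lemma 2 its energy is at least $E_*$. By weak lower semicontinuity on disjoint intervals, the energies of limits along mutually diverging sequences add up to at most $c_0<4E_*$.

A bounded sequence $x_n$ would give a nonconstant even steady state. So $|x_n|\to\infty$, and the limits come in mirror pairs. There is room for at most one pair, and each of its members has energy at most $c_0/2<2E_*$.

If there is no such sequence, then $u_n\to-1$ uniformly, and we put $U=-1$. Otherwise put $d_n=2|x_n|$, $\phi=\lim u_n(\cdot-d_n/2)$ and $U=U_{d_n}$. Then $1-u_n^2$ is uniformly small far from $\pm d_n/2$. By continuity, $\phi(-\infty)=-1$ and $u_n-U\to0$ uniformly.

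In both cases, $h_n=u_n-U$ satisfies
$$\|h_n\|_X^2+\int(u_n^2+u_nU+U^2-3)h_n^2=\langle S(u_n)-S(U),h_n\rangle=o(1)\|h_n\|_X .$$
The coefficient in the integral is bounded, and it has modulus at most $1$ outside a set of bounded measure. Since $h_n\to0$ uniformly, we conclude that $\|h_n\|_X\to0$.

**Step 2: the barrier.** Let $\phi$ be as in (ii), and put $V(d)=E(U_d)-2E(\phi)$. Then $V(\infty)=0$ and $V'(d)=\langle R,v_1\rangle$. Note that $c_\alpha<0$ and $\kappa(\alpha)<0$ for $2<\alpha<4$.

If $\sigma=1$, use (5) with $T=\langle x\rangle^{-\alpha}$. By (6), Lemma A and $\int g=4$,
$$V(d)\sim\frac{|\kappa(\alpha)|}{\alpha-1}\,d^{1-\alpha}.$$

If $\sigma=-1$, write $\phi=-1+\psi$. Lemma B applied to $\psi=G*q$ allows $T=\langle x\rangle^{-\alpha-1}$. Here $g=q'$, so $P=-(G*q*q)'$. By (5), Lemma A and (13),
$$V(d)\sim|c_\alpha|\Big(\int q\Big)^2d^{-1-\alpha}.$$

In both cases $V(d)>0$ for large $d$, and $\|R\|^2=o(V(d))$. By Lemma 5(a) there are $D,c>0$ such that
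$$E(U_d+h)\ge2E(\phi)+\tfrac12V(d)+c\|h\|_X^2$$
for $d\ge D$ and all sufficiently small $h\in Y$.

Let $\Delta(u)$ be the $X$-distance from $u$ to the set of translates of the $U_d$ with $d\ge D+1$. Fix a small $\rho_1\in(0,\Delta(-1))$. If $\Delta(u)=\rho_1$, then Lemma 5(b) writes a translate of $u$ as $U_{d'}+h$ with $d'\ge D$. Either $d'\le D+1$, or $\|h\|_X\ge\rho_1$. Hence there is $\eta>0$ with
$$\Delta(u)=\rho_1\ \Longrightarrow\ E(u)\ge2E(\phi)+\eta. \tag{14}$$

**Step 3: the gradient flow.** Consider $\partial_tu=-G*S(u)$ on the even functions in $-1+X$. Along it $\frac{d}{dt}E=-\|\partial_tu\|_X^2$. Since $E\ge0$, the flow is global, and every trajectory with $E\le c_0$ contains a critical sequence.

Let $\mathcal B$ be the set of data with $E\le c_0$ whose trajectories converge to $-1$. It is relatively open in $\{E\le c_0\}$, because $-1$ is asymptotically stable for this flow.

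A critical sequence in $\mathcal B$ cannot satisfy (ii). If it did, then $\Delta(u_n)\to0$ and $E(u_n)\to2E(\phi)$. The trajectory from $u_n$ would have to cross $\Delta=\rho_1$ on its way to $-1$, which (14) forbids. So every critical sequence in $\mathcal B$ has a subsequence converging to $-1$. This has two consequences.

- *$\mathcal B$ is closed.* A trajectory starting in $\overline{\mathcal B}$ stays in $\overline{\mathcal B}$ and contains a critical sequence. Approximating this sequence by points of $\mathcal B$ shows that the trajectory comes arbitrarily close to $-1$. It therefore converges to $-1$.
- *$\mathcal B$ is bounded.* There is $M$ such that $\|G*S(u)\|_X\ge1/M$ whenever $u\in\mathcal B$ and $\|u+1\|_X\ge1$. Before it reaches the unit ball around $-1$, a trajectory in $\mathcal B$ thus has length at most $M\int\|\partial_tu\|_X^2\,dt\le Mc_0$.

Being relatively open and closed, $\mathcal B$ contains the whole path of Lemma 3. That path is unbounded, a contradiction. This proves Theorem 4. ∎

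## VII. Conclusions and Future Challenges

The bifurcations of widely separated pairs near both limits follow from one balance, given by (8). The exponential force of the local model competes with an algebraic force whose coefficient changes sign at $\alpha_0$. At $\alpha_0=2$ the exponential force has one sign, which gives a single branch. At $\alpha_0=4$ it oscillates, which gives an infinite cascade on both sides. For wide pairs, this also confirms the behavior expected in [4] just above $4$ and just below $2$.

Two aspects of the numerical diagram remain unproved. First, $d_0$ and $\varepsilon_0$ are not explicit, so we do not certify the three critical orders computed in [4]. Second, Theorem 4 gives a state at each order, but it does not show that these states are unstable or that they form one branch continuing that of Theorem 3. It would also be natural to treat the higher even orders, where one must show that the slowest tail mode has nonzero amplitude.

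## Appendix: The Kernel of $(\Lambda^\alpha+2)^{-1}$

Let $\frac74\le\alpha\le\frac{17}4$ and $c_\alpha=\Gamma(\alpha+1)\sin(\pi\alpha/2)/(4\pi)$.

**Lemma A.** *Uniformly in $\alpha$,*
$$|G_\alpha|\le C\langle x\rangle^{-\alpha-1},\qquad G_\alpha(x)=c_\alpha x^{-\alpha-1}+O(x^{-\alpha-2})\quad(x\ge1).$$
*For $|\varepsilon|\le\frac14$, the same holds for $G_\alpha-G_{\alpha_0}$, with the bound and the error multiplied by $|\varepsilon|$. If $|b|\le C\langle x\rangle^{-2\alpha-1}$, both expansions remain valid after convolution with $b$, with $c_\alpha$ replaced by $c_\alpha\int b$.*

*Proof.* For $|x|\le1$, both $G_\alpha$ and $\partial_\alpha G_\alpha$ are bounded. For $x\ge1$, start from
$$G_\alpha(x)=\frac1\pi\operatorname{Re}\int_0^\infty\frac{e^{ikx}}{k^\alpha+2}\,dk$$
and rotate the contour to $\arg k=\pi/5$. No pole is crossed. Insert
$$\frac1{k^\alpha+2}=\frac12-\frac{k^\alpha}4+\frac{k^{2\alpha}}{4(k^\alpha+2)} .$$
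The first term contributes zero, and the second contributes $c_\alpha x^{-\alpha-1}$. The third contributes a function $Q_\alpha$ with
$$|Q_\alpha|+|\partial_\alpha Q_\alpha|\le Cx^{-2\alpha-1}(1+\log x).$$
Since $c_{\alpha_0}=0$, the mean value theorem in $\alpha$ gives the statement for the difference. For the convolution, split the integral at $|y|=x/2$ and use $\int|y|\,|b(y)|\,dy<\infty$. ∎

**Lemma B.** *Let $z$ be bounded and satisfy $z=G*(Wz)+y$. Suppose that $W$ is bounded, $W\to0$ at infinity, and $|y|\le M\langle x\rangle^{-\alpha-1}$. Then*
$$|z|\le C(M+\|z\|_\infty)\langle x\rangle^{-\alpha-1},$$
*where $C$ depends only on the size of $W$ and its rate of decay.*

*Proof.* The weight $m=\langle x\rangle^{-\alpha-1}$ satisfies $m*m\le Cm$. Absorb into $y$ the contribution of $W$ from a large fixed interval. The remaining operator is a contraction both on $L^\infty$ and on $mL^\infty$. The unique bounded solution is therefore given by a Neumann series converging in $mL^\infty$. ∎

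## References

1. A. Blanco-Redondo et al., Pure-quartic solitons, *Nat. Commun.* **7**, 10427 (2016).
2. W. D. Kalies and R. C. A. M. VanderVorst, Multitransition homoclinic and heteroclinic solutions of the extended Fisher–Kolmogorov equation, *J. Differential Equations* **131**, 209 (1996).
3. R. J. Decker, A. Demirkaya, N. S. Manton and P. G. Kevrekidis, Kink-antikink interaction forces and bound states in a biharmonic $\phi^4$ model, arXiv:2005.04523.
4. R. J. Decker, A. Demirkaya, T. J. Alexander, G. A. Tsolias and P. G. Kevrekidis, Fractional solitons: a homotopic continuation from the biharmonic to the harmonic $\phi^4$ model, arXiv:2410.18426.
5. R. J. Decker, A. Demirkaya, T. J. Alexander and P. G. Kevrekidis, Bright fractional single and multi-solitons in a prototypical nonlinear Schrödinger paradigm: existence, stability and dynamics, arXiv:2602.17175.
6. A. G. Stefanov and P. G. Kevrekidis, Kinks of fractional $\phi^4$ models: existence, uniqueness, monotonicity, stability, and sharp asymptotics, arXiv:2503.15806.
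7. B. Sandstede, Stability of multiple-pulse solutions, *Trans. Amer. Math. Soc.* **350**, 429 (1998).
8. J. Knobloch and T. Wagenknecht, Homoclinic snaking near a heteroclinic cycle in reversible systems, *Physica D* **206**, 82 (2005).
9. I. Fonseca and C. Mantegazza, Second order singular perturbation models for phase transitions, *SIAM J. Math. Anal.* **31**, 1121 (2000).
10. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators* (Academic Press, 1978).
11. A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, *J. Funct. Anal.* **14**, 349 (1973).
12. P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **1**, 109 (1984).
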